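\documentclass[aps,10pt,prd,twocolumn,amsmath,amssymb,nofootinbib,a4paper]{revtex4-1}
\usepackage[utf8]{inputenc}
\def\lp{\ell_{\rm Pl}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\overline{\Delta x^2}}

\begin{document}

\title{Quantum vertex coordinates: how fuzzy the lattice of loop quantum gravity must be}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Brahma, Marcian\`o and Ronco proposed coordinate operators for Loop Quantum Gravity (LQG) that contain a free length and commute at large spin. We construct gauge-invariant operators, with no free length, for the Cartesian coordinates of the vertices of the polyhedron dual to a node of any valence $N\geq4$. Their commutators survive the large-spin limit, where they tend to a Moyal algebra of rank $2(N-3)$. In this limit we determine, for every generic shape, the exact minimum of the mean squared uncertainty of a vertex over all states peaked on that shape. The minimum is never below $\sqrt3\,\pi\gamma\lp^2$, and only the regular tetrahedron reaches this value. For polyhedra that have comparable faces and are not elongated, it grows at least linearly with $N$. A closed formula for prisms shows that this rate is optimal.
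\end{abstract}

\maketitle

\section{Introduction}

\noindent Arguments that combine gravity with quantum mechanics have long indicated that a point cannot be located with arbitrary precision \cite{mead,dfr}. A common way to encode this is to let coordinates fail to commute \cite{dfr,madore}, and one would like to derive such an algebra, together with its scale, from a theory of quantum gravity. This has been done in three dimensions \cite{fl,lo} and for field-dependent coordinates in perturbation theory \cite{frob}. In four dimensions, the canonical and loop literature offers several partial indications. Lengths do not commute with areas \cite{loll} or with each other \cite{bianchi}, the metric of a corner is noncommutative \cite{corner}, and lengths measured in different Lorentz frames have a nonzero Poisson bracket \cite{akmv}. None of these statements concerns the position of a point.

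Coordinates on a spin network were introduced by Brahma, Marcian\`o and Ronco \cite{bmr}, building on the angle operators of Major \cite{major}. They gather the links at a node into three groups and take a component of the cross product of two normalized fluxes, multiplied by a free length $r$. The resulting algebra resembles the fuzzy sphere and becomes commutative at large spin. The construction relies on a chosen internal direction, leaves $r$ undetermined, and gives no quantitative limit on localization.

Here we let the geometry supply both the points and the length. A node of valence $N$ is dual to a polyhedron with $N$ faces \cite{barbieri,bds}, and we quantize the coordinates of its vertices in a frame attached to the polyhedron. The main consequence is that positions stay noncommutative however large the spins are. We obtain three results.
\begin{enumerate}
\item The commutators tend to constants of order $\gamma\lp^2$. These constants fix exactly the best resolution available around each shape.
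\item The mean squared uncertainty of a vertex obeys the sharp bound $\dx\geq\sqrt3\,\pi\gamma\lp^2$, whatever the valence, shape or frame.
\item Up to a factor depending on the proportions of the polyhedron, $\dx$ grows at least like $N\gamma\lp^2$. This rate is attained.
\end{enumerate}

The closest earlier work concerns the angles of quantum polyhedra. Their uncertainty relations are well known \cite{barbieri,bb,bby}, semiclassical states were built in Refs.~\cite{rs,ls}, and Terno \cite{terno} studied the $1/j$ scaling of the product of two angular uncertainties of a tetrahedron. Since lengths grow like $j^{1/2}$, power counting already suggests Planckian fluctuations of positions. It does not exclude that squeezing, a special shape or a large valence removes them, and it gives neither the constant nor the dependence on $N$. To our knowledge these have not been obtained before. The idea of quantizing a function reconstructed through Minkowski's theorem is due to Bianchi, Don\`a and Speziale, who applied it to the volume \cite{bds}. Our operator calculus is of a standard kind, and a related one for intertwiners was developed by Charles \cite{charles}. As in Ref.~\cite{bmr}, everything below is kinematical.

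We set $\lambda^2=8\pi\gamma\lp^2$, with $\gamma>0$ the Barbero-Immirzi parameter. The links $a=1,\dots,N$ leaving a node carry spins $j_a$ and fluxes with
\begin{equation}
[\hat F_a^i,\hat F_b^j]=i\lambda^2\delta_{ab}\,\epsilon^{ijk}\hat F^k_a\,,\qquad
|\hat F_a|=\lambda^2\sqrt{j_a(j_a+1)}\,.
\end{equation}
Gauge-invariant states belong to the intertwiner spaces ${\rm Inv}(V_{j_1}\otimes\dots\otimes V_{j_N})$, on which $\sum_a\hat F_a=0$. We normalize the classical bracket as
\begin{equation}\label{pb}
\{f,g\}=\sum_aF_a\cdot\Big(\frac{\partial f}{\partial F_a}\times\frac{\partial g}{\partial F_a}\Big)\,.
\end{equation}

\section{Polyhedra in LQG}

\noindent Consider nonzero vectors $F_a=A_an_a$ with distinct unit directions $n_a$, which span $\R^3$ and sum to zero. By Minkowski's theorem they are the area vectors of a convex polyhedron, unique up to translations \cite{alex}. Generically the polyhedron is \emph{simple}: three faces meet at each vertex, so that there are $V=2N-4$ vertices and $3N-6$ edges \cite{bds}. We fix a simple polyhedron $P$. We use $y=(F_1,\dots,F_{N-1})$ as independent variables and call $y_0$ their value at $P$, scaled so that $\sum_{a<N}A_a=1$.

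The $N$ planes of $P$ can be moved slightly without changing its combinatorics. A first-order motion of them that preserves all normals and areas is a translation (Ref.~\cite{alex}, Ch.~11). Polyhedra modulo translations and closed fluxes both have $3N-3$ parameters. By the inverse function theorem, the polyhedron therefore depends smoothly on $y$ near $y_0$.

A \emph{frame} is a smooth rule that places each of these polyhedra in $\R^3$ by a rigid motion, in such a way that the vertex positions $x_v(y)$ are invariant under rotations of $y$ and homogeneous of degree $1/2$. One example puts a vertex at the origin, an edge on the first axis and a face in the first coordinate plane. Another is the Eckart frame \cite{eckart}, which minimizes the sum of squared distances from the vertices of $P$, with their barycenter at the origin. Unless stated otherwise, the frame is arbitrary. We write $x_I$, with $I=(v,i)$, for the $3V$ coordinates.

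Varying $y$ at fixed areas $A_1,\dots,A_N$ produces vertex displacements $w=(w_v)$. They fill a subspace $T\subset\R^{3V}$ of dimension $2(N-3)$, which we equip with the norm $|w|^2=\sum_v|w_v|^2$. In the Eckart frame, $T$ consists of all displacements that keep the faces planar, preserve their areas, and are orthogonal to rigid motions. The reduction of the bracket \eqref{pb} gives the Kapovich-Millson symplectic form \cite{km} on $T$,
\begin{equation}\label{omega}
\omega(w,w')=\sum_{a=1}^NA_a\,n_a\cdot(\delta n_a\times\delta'n_a)\,.
\end{equation}
By closure, $\omega$ is unchanged if a rigid motion is added to either argument.

It is useful to express $\omega$ through the vertices. Differentiating the equation $n_a\cdot x_v=h_a$ of a face shows that its normal displacement
\begin{equation}
u_a(v)=n_a\cdot w_v=\delta h_a-\delta n_a\cdot x_v
\end{equation}
is an affine function on that face. The $a$-th term of Eq.~\eqref{omega} is then the signed area of the image of the face under the map $(u_a,u_a')$. The formula for the area of a polygon gives
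\begin{equation}\label{shoe}
\omega(w,w')=\frac12\sum_a\sum_{v\in a}\big[u_a(v)u'_a(v^+)-u_a(v^+)u'_a(v)\big]\,,
\end{equation}
where $v^+$ follows $v$ on the oriented boundary of $a$. No length appears in this expression.

Regard $\omega$ as an antisymmetric operator on $T$, with eigenvalues $\pm i\mu_k$ and $\mu_k>0$. The matrix
\begin{equation}
\Theta_{IJ}=\{x_I,x_J\}(y_0)
\end{equation}
vanishes on $T^\perp$, and on $T$ it is the inverse of $\omega$ up to sign. It has rank $2(N-3)$. The quantity that will control localization is half of its trace norm,
\begin{equation}\label{U}
\U=\sum_{k=1}^{N-3}\frac1{\mu_k}\,.
\end{equation}
It depends on the shape of $P$ and on the frame, but not on the size of $P$.

\section{Quantized shapes imply quantized positions}

\noindent In a sector of given spins, let
\begin{equation}
S=\sum_{a<N}|\hat F_a|\,,\quad \epsilon=\frac{\lambda^2}{S}\,,\quad B=\frac1S(\hat F_1,\dots,\hat F_{N-1})\,.
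\end{equation}
The components $B_\alpha$ have norm at most one. To a test function $f(y)=\int d\xi\,\tilde f(\xi)e^{i\xi\cdot y}$, smooth and compactly supported, we associate its Weyl ordering \cite{anderson},
\begin{equation}
\Op(f)=\int d\xi\,\tilde f(\xi)\,e^{i\xi\cdot B}\,.
\end{equation}
If $f$ is real and rotation invariant, $\Op(f)$ is self-adjoint and commutes with gauge transformations, so it acts on intertwiners. In Appendix~\ref{appA} we prove that, in operator norm and uniformly in the spins,
\begin{align}
\Op(f)\Op(g)&=\Op(fg)+O(\epsilon)\,,\label{prod}\\
[\Op(f),\Op(g)]&=i\epsilon\Op(\{f,g\})+O(\epsilon^2)\,.\label{comm}
\end{align}

The combinatorics of a polyhedron jumps as its shape varies, so labelled vertices exist only locally in the space of shapes. We therefore take a real invariant test function $\varphi$, equal to one near $y_0$ and supported where the frame is defined. The \emph{coordinate operators} are
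\begin{equation}\label{X}
\hat X_I=\sqrt S\;\Op(\varphi\,x_I)\,.
\end{equation}
They are gauge invariant and preserve the graph and its spins, hence their spectrum is pure point. The factor $\sqrt S$ is not a new parameter, since homogeneity gives $\sqrt S\,x_I(F/S)=x_I(F)$.

We call a sequence of gauge-invariant states \emph{peaked on $P$} if $S\to\infty$ and $\langle\Op(f)\rangle\to f(y_0)$ for every invariant test function $f$. The states may be mixed, as happens when the node is entangled with the rest of the graph. They may also superpose finitely many spin sectors, in which case the smallest $S$ is required to diverge. No Gaussian form is assumed. We measure localization by
\begin{equation}
\dx=\frac1V\sum_I\big(\langle\hat X_I^2\rangle-\langle\hat X_I\rangle^2\big)\,.
\end{equation}

\smallskip
\noindent\textbf{Result 1.} \emph{In every sequence of states peaked on $P$,}
\begin{equation}\label{moyal}
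\Big\langle\big|[\hat X_I,\hat X_J]-i\lambda^2\Theta_{IJ}\big|^2\Big\rangle\to0
\end{equation}
\emph{and}
\begin{equation}\label{opt}
\liminf\dx\;\geq\;\lambda^2\,\frac{\U}{V}\,.
\end{equation}
\emph{There is a sequence of pure intertwiners, peaked on $P$, for which $\dx$ converges to the right-hand side.}
\smallskip

To prove this, put $g=\{\varphi x_I,\varphi x_J\}$. Since $S\epsilon=\lambda^2$, Eq.~\eqref{comm} gives
\begin{equation}
[\hat X_I,\hat X_J]=i\lambda^2\Op(g)+O(\lambda^4/S)\,.
\end{equation}
By Eq.~\eqref{prod} and peakedness, $\langle(\Op(g)-g(y_0))^2\rangle\to0$. As $g(y_0)=\Theta_{IJ}$, we obtain Eq.~\eqref{moyal}.

Next choose an orthonormal basis $e_k,e'_k$ of $T$ in which $\Theta$ is block diagonal with entries $\pm1/\mu_k$. Set $\hat q_k=e_k\cdot\hat X$ and $\hat p_k=e_k'\cdot\hat X$. The sum of variances does not depend on the orthonormal basis of $\R^{3V}$, so Robertson's inequality \cite{robertson} yields
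\begin{equation}
V\dx\geq\sum_k(\Delta q_k^2+\Delta p_k^2)\geq\sum_k|\langle[\hat q_k,\hat p_k]\rangle|\to\lambda^2\U\,.
\end{equation}
This is Eq.~\eqref{opt}. The intertwiners that attain it are constructed in Appendix~\ref{appA}.

The limit does not involve $\varphi$. Nor does the bound depend on the ordering, provided a change of ordering modifies $\Op(f)$ by $O(\epsilon)$: standard deviations then change by $O(\lambda^2/\sqrt S)$.

Four equal spins give an explicit example. Consider the tetrahedra with vertices $\frac12(s_1X,s_2Y,s_3Z)$, where $s_i=\pm1$ and $s_1s_2s_3=-1$. Their four area vectors are obtained from $G=\frac12(YZ,ZX,XY)$ by fixed rotations, so the areas are equal. At fixed $|G|$ they form a two-parameter family, whose variations span $T$ in the Eckart frame. Equation~\eqref{omega} is four times the standard form on the sphere of $G$, that is, $\{G^i,G^j\}=\frac14\epsilon^{ijk}G^k$. Using $X^2=2G^2G^3/G^1$ and its cyclic permutations, where superscripts on $G$ label components, we find $\{X,Y\}=\frac14(X/Y+Y/X)$. Therefore
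\begin{equation}\label{tet}
[\hat X,\hat Y]\;\longrightarrow\;2\pi i\gamma\lp^2\Big(\frac XY+\frac YX\Big)\,,
\end{equation}
and cyclically. Here $|w|^2=\delta X^2+\delta Y^2+\delta Z^2$, so that
\begin{equation}\label{Utet}
\U^2=\{X,Y\}^2+\{Y,Z\}^2+\{Z,X\}^2\,.
\end{equation}
The regular tetrahedron has $\U=\sqrt3/2$.

Let us compare with Ref.~\cite{bmr}. Coordinates measured in units of the size of the cell, $\hat X_I/\sqrt S$, have commutators of order $1/j$. This agrees with the commutative limit found there at fixed $r$. Physical positions grow like $j^{1/2}$, and their commutators do not decay. The decay estimated for length-valued coordinates in Appendix A of that paper rests on counting the coordinate itself as a quantity of order one.

\section{Quantized positions imply a minimal length}

\noindent Result 1 leaves open whether $\U/V$ can be made small by a suitable choice of polyhedron or frame. It cannot.

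\smallskip
\noindent\textbf{Result 2.} \emph{For every $N\geq4$, every simple $P$, every frame and every sequence of states peaked on $P$,}
\begin{equation}\label{min}
\liminf\dx\;\geq\;\sqrt3\,\pi\gamma\lp^2\,.
\end{equation}
\emph{Equality can be reached if and only if $P$ is a regular tetrahedron.}
\smallskip

We have to show that $\U/V\geq\sqrt3/8$. Let $C_a$ be the $V\times V$ matrix that shifts the vertices cyclically along the face $a$ and vanishes on all other vertices. Put $K_a=\frac i2(C_a-C_a^T)$. By Eq.~\eqref{shoe}, the Hermitian form $i\omega$ on the complexification of $T$ is the restriction of
\begin{equation}
\mathbb K=\sum_aK_a\otimes n_an_a^T\,.
\end{equation}
Hence no $\mu_k$ exceeds the largest eigenvalue of $\mathbb K$.

Each edge is traversed once in each direction, so $\sum_aK_a=0$. Split $K_a=K_a^+-K_a^-$ into its positive and negative parts. Then $\sum_aK_a^+=\frac12\sum_a|K_a|$, and
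\begin{align}\label{key}
\mathbb K={}&\frac12\sum_a|K_a|\otimes1\nonumber\\
&-\sum_a\big[K_a^+\otimes(1-n_an_a^T)+K_a^-\otimes n_an_a^T\big]\,.
\end{align}
Every term in the square bracket is positive semidefinite, and the first line no longer depends on the normals.

The matrix $|K_a|$ is bounded by the projector on the vertices of $a$, and each vertex lies on three faces. Thus $\mu_k\leq3/2$ and
\begin{equation}\label{lin}
\U\geq\tfrac23(N-3)\,.
\end{equation}
For $N\geq5$ this gives
\begin{equation}
\frac\U V\geq\frac{N-3}{3(N-2)}\geq\frac29>\frac{\sqrt3}8\,.
\end{equation}

For $N=4$ the faces are triangles. Then $K_a^+=\frac{\sqrt3}2\zeta_a\zeta_a^\dagger$ and $K_a^-=\frac{\sqrt3}2\bar\zeta_a\bar\zeta_a^\dagger$, where the unit vector $\zeta_a$ is supported on the face and is multiplied by a fixed primitive cube root of unity at each step along its boundary. The matrix $\frac2{\sqrt3}|K_a|$ has entries $2/3$ on the diagonal and $-1/3$ off the diagonal of the face. Summing over faces,
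\begin{equation}\label{frame}
\frac12\sum_a|K_a|=\frac2{\sqrt3}\,\Pi\,,\qquad\sum_a\zeta_a\zeta_a^\dagger=\frac43\,\Pi\,,
\end{equation}
where $\Pi$ projects out the constant vector. So $\mu_1\leq2/\sqrt3$, which proves Eq.~\eqref{min}. By Eq.~\eqref{Utet} and Result 1, the regular tetrahedron attains it.

It remains to show that no other tetrahedron does. By Eq.~\eqref{frame}, the Gram matrix of the $\zeta_a$ is $4/3$ times a projector of rank three, and it has unit diagonal. Its null vector therefore has entries of equal modulus, and we can choose phases so that $\sum_a\zeta_a=0$. Suppose that $\mu_1=2/\sqrt3$, with eigenvector $w$. Then $\Pi w=w$, and every term in the square bracket of Eq.~\eqref{key} annihilates $w$.

The terms with $K_a^+$ force $z_a=(\zeta_a^\dagger\otimes1)w$ to be parallel to $n_a$. The $z_a$ sum to zero, and closure is the only linear relation among four normals, so $z_a\propto F_a$ with a common factor. Equation~\eqref{frame} gives $w\propto\sum_b\zeta_b\otimes F_b$. The terms with $K_a^-$ now require
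\begin{equation}\label{cube}
\sum_b(\zeta_a^T\zeta_b)\,F_a\cdot F_b=0\qquad\text{for each }a\,.
\end{equation}
We have $\zeta_a^T\zeta_a=0$. For $b\neq a$ we have $|\zeta_a^T\zeta_b|=2/3$, because the common edge is traversed in opposite directions. These three numbers sum to zero, so they are the corners of an equilateral triangle. Equation~\eqref{cube} then makes the three real numbers $F_a\cdot F_b$ equal. This holds for each $a$, so all six products coincide. By closure the areas coincide too, and $P$ is regular.

\section{More links imply more fuzziness}

\noindent One might expect a finer polyhedron to be better localized. The opposite happens. When adjacent faces are nearly parallel, a small tilt of either one displaces their intersection by a large amount.

To state this precisely, let $\vec e$ be the vector along an edge $e$, with length $L_e$ and exterior dihedral angle $\theta_e$. The mean width of $P$ is $D=\frac1{4\pi}\sum_eL_e\theta_e$, and Minkowski's inequality bounds the total area by $\pi D^2$ \cite{schneider}. Let $A_*$ be the largest number such that at least half of the faces have area at least $A_*$, and define
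\begin{equation}
\sigma=\frac{NA_*}{D^2}\leq2\pi\,.
\end{equation}
For equal spins, $\sigma$ is the total area divided by $D^2$, which is small only for elongated bodies.

\smallskip
\noindent\textbf{Result 3.} \emph{There is an absolute constant $c>0$ such that $\U\geq c\,\sigma N^2$ for every simple $P$ and every frame. Consequently, in every sequence of states peaked on $P$,}
\begin{equation}\label{growth}
\liminf\dx\;\geq\;4\pi c\,\sigma N\gamma\lp^2\,.
\end{equation}
\emph{For a right prism of any height over a regular $m$-gon, with $N=m+2$, the Eckart frame gives}
\begin{equation}\label{prism}
\U=\frac{3+(m-1)\cos(2\pi/m)}{\sin(2\pi/m)}\,.
\end{equation}
\smallskip

Equation~\eqref{prism} is derived in Appendix~\ref{appB}. It gives an optimal $\dx$ equal to $3\pi\gamma\lp^2$ for the cube, and asymptotic to $2N\gamma\lp^2$ for large $N$. A prism whose height equals its circumradius has $\sigma>1$, so the power of $N$ in Eq.~\eqref{growth} is optimal.

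For the lower bound we exhibit a subspace of $T$, of well over half its dimension, on which $\omega$ is small.

\emph{Good faces.} If the face $a$ has $k_a$ sides, then $\sum_a(k_a-3)<3N$, so fewer than $N/6$ faces have more than 20 sides. The numbers $M_a=\sum_{e\subset a}L_e\theta_e$ sum to $8\pi D$, so fewer than $N/6$ of them exceed $48\pi D/N$. At least $N/6$ faces therefore satisfy
\begin{equation}
k_a\leq20\,,\qquad M_a\leq48\pi D/N\,,\qquad A_a\geq A_*\,.
\end{equation}
A planar graph can be colored with six colors, so we can pick $g\geq N/36$ of these faces that are pairwise nonadjacent. As $P$ is simple, they share no vertex.

Ordering the sides of such a face cyclically, we have $2A_a=\sum_{e<f}n_a\cdot(\vec e\times\vec f)$, a sum of at most 190 terms. We can thus \emph{mark} two sides with $|\vec e\times\vec f|\geq A_a/95$. Using $L_eL_f\geq|\vec e\times\vec f|$ and $(L_e\theta_e)(L_f\theta_f)\leq M_a^2/4$, we get
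\begin{equation}\label{eta}
\frac{A_a\theta_e\theta_f}{|\vec e\times\vec f|}\leq\frac{95^2M_a^2}{4A_a}\leq\eta\,,\qquad\eta=\frac{(2280\pi)^2}{\sigma N}\,.
\end{equation}

\emph{Selection.} Keep each of the $g$ faces, together with its marked edges, independently with probability $1/2$. Call any other face \emph{shared} if at least two of its edges are kept. Two faces have at most one common edge. A face bordering $d$ marked edges is therefore shared with probability $0,\frac14,\frac12,\frac{11}{16}$ for $d=1,2,3,4$, and in all cases with probability at most $d/5$. The values of $d$ sum to $2g$. Taking expectations, there is a selection with
\begin{equation}\label{select}
\#\text{kept faces}-\#\text{shared faces}\geq\frac g2-\frac{2g}5=\frac g{10}\,.
\end{equation}

\emph{The subspace.} For a shared face $b$ impose the two conditions $\delta n_b=0$. For every other face $b$ that is not kept, impose the single condition $\delta n_b\cdot\vec e=0$. Here $e$ is the kept edge of $b$ if there is one, and an arbitrary edge of $b$ otherwise. By Eq.~\eqref{select} these are at most $N-g/10$ conditions. They define a subspace $T'\subset T$ with
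\begin{equation}
\dim T'\geq(N-3)+\Big(\frac g{10}-3\Big)\,.
\end{equation}
On $T'$ the vector $\delta n_b$ of a face that is not kept lies on a fixed line, so that face does not contribute to Eq.~\eqref{omega}.

Let $e$ be a kept edge between a kept face $a$ and its neighbor $b$. Differentiating $n_a\cdot\vec e=n_b\cdot\vec e=0$ and using $\delta n_b\cdot\vec e=0$ gives
\begin{equation}
|\delta n_a\cdot\vec e\,|=|(n_b-n_a)\cdot\delta\vec e\,|\leq\theta_e|\delta\vec e\,|\,.
\end{equation}
The contribution of $a$ to $\omega$ is, up to sign,
\begin{equation}
\frac{A_a}{|\vec e\times\vec f|}\big[(\delta n_a\cdot\vec e)(\delta'n_a\cdot\vec f)-(\delta n_a\cdot\vec f)(\delta'n_a\cdot\vec e)\big]\,.
\end{equation}
By Eq.~\eqref{eta}, its modulus is at most $\eta(|\delta\vec e\,||\delta'\vec f|+|\delta\vec f||\delta'\vec e\,|)$. Each vertex lies on at most two kept edges, so the sum of $|\delta\vec e\,|^2$ over kept edges is at most $4|w|^2$. The Cauchy-Schwarz inequality yields
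\begin{equation}
|\omega(w,w')|\leq4\eta\,|w||w'|\qquad\text{for }w,w'\in T'\,.
\end{equation}

\emph{Counting eigenvalues.} By the min-max principle, $i\omega$ has at least $\dim T'$ eigenvalues not exceeding $4\eta$. Exactly $N-3$ of its eigenvalues are negative, so at least $g/10-3$ of the $\mu_k$ are at most $4\eta$. For $N\geq2160$ this number is at least $N/720$, whence
\begin{equation}
\U\geq\frac N{2880\,\eta}=\frac{\sigma N^2}{2880\,(2280\pi)^2}\,.
\end{equation}
For smaller $N$ the claim follows from Eq.~\eqref{lin} and $\sigma\leq2\pi$. Finally, Eq.~\eqref{growth} follows from Eq.~\eqref{opt} and $V<2N$. We have made no attempt to optimize $c$, and the value given by this argument is very small.

\section{Conclusion and outlook}

\noindent The vertices of the polyhedra of LQG provide gauge-invariant coordinates that need no external length or direction. At large spin these coordinates obey a Moyal algebra whose scale is $\gamma\lp^2$ and whose structure matrix is fixed by the shape. The algebra determines the optimal resolution exactly. The best case is the regular tetrahedron, where the four vertices together have variance $4\sqrt3\,\pi\gamma\lp^2$, a number that happens to equal the area gap. For well-proportioned nodes of high valence the uncertainty is at least of order $\sqrt{\gamma N}\,\lp$, so the fuzziness can lie well above the Planck length.

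The scope of these statements should be kept in mind. They concern the large-spin limit at fixed $N$ around a simple polyhedron, and they do not cover small spins or nongeneric shapes. They apply to each node of a graph, but they do not provide a chart extending over several nodes, since the faces of adjacent polyhedra need not match. The Hamiltonian constraint has not been imposed.

One geometric question remains open. We have not been able to remove the factor $\sigma$ from Result 3. Equation~\eqref{prism} does not depend on the height of the prism, which suggests that $\U\geq cN^2$ may hold for all simple polyhedra. It would also be interesting to find the deformed symmetries of the algebra \eqref{moyal}, continuing the program of Ref.~\cite{bmr}.

\appendix

\section{Operator calculus and optimal intertwiners}\label{appA}

\noindent We first prove Eqs.~\eqref{prod} and \eqref{comm}. Put $E_\xi=e^{i\xi\cdot B}$ and $(\xi\times\xi')_a=\xi_a\times\xi'_a$, so that $[\xi\cdot B,\xi'\cdot B]=i\epsilon\,(\xi\times\xi')\cdot B$. For Hermitian matrices $A$ and $C$ one has
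\begin{align}
\|[C,e^{iA}]\|&\leq\|[C,A]\|\,,\\
\|e^{iA}e^{iC}-e^{i(A+C)}\|&\leq\tfrac12\|[A,C]\|\,.
\end{align}
Hence $[B_\alpha,E_\xi]=O(\epsilon)$ and $E_\xi E_{\xi'}=E_{\xi+\xi'}+O(\epsilon)$. The constants are polynomial in $|\xi|,|\xi'|$ and independent of the spins. Since $\tilde f$ and $\tilde g$ decay rapidly, integration gives Eq.~\eqref{prod}.

Applying Duhamel's formula twice,
\begin{align}
[E_\xi,E_{\xi'}]&=-\int_0^1\!\!\int_0^1\! ds\,dt\;E_{s\xi}E_{t\xi'}\,[\xi\cdot B,\xi'\cdot B]\nonumber\\
&\qquad\qquad\times E_{(1-t)\xi'}E_{(1-s)\xi}\nonumber\\
&=-i\epsilon\,\big((\xi\times\xi')\cdot B\big)E_{\xi+\xi'}+O(\epsilon^2)\,.
\end{align}
The classical counterpart is
\begin{equation}
\{e^{i\xi\cdot y},e^{i\xi'\cdot y}\}=-\big((\xi\times\xi')\cdot y\big)\,e^{i(\xi+\xi')\cdot y}\,.
\end{equation}
Moreover $-i\partial E_\xi/\partial\xi_\alpha=B_\alpha E_\xi+O(\epsilon)$, so an integration by parts gives $\Op(y_\alpha f)=B_\alpha\Op(f)+O(\epsilon)$. Integrating the commutator against $\tilde f(\xi)\tilde g(\xi')$ now yields Eq.~\eqref{comm}.

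We turn to the states that saturate Eq.~\eqref{opt}. We build a good state on the first $N-1$ links without imposing gauge invariance, and then let the last link close the node.

Take $j_a=\lfloor tA_a\rfloor$ for $a<N$, with $t\to\infty$, and let $\mathcal K=\bigotimes_{a<N}V_{j_a}$. Identify the state of spin $j_a-m_a$ along $n_a$ with the $m_a$-th level of an oscillator \cite{hp}. Let $\phi$ be a fixed finite combination of products of such levels. The matrix elements of angular momentum give
\begin{align}
\epsilon^{-1/2}(B-y_0)_\alpha\,\phi&\to\hat z_\alpha\phi\,,\\
\|(B-y_0)_\alpha(B-y_0)_\beta\,\phi\|&=O(\epsilon)\,.
\end{align}
Here $\hat z_a$ is orthogonal to $n_a$, and its two components are oscillator quadratures with commutator $iA_a$. Expanding $e^{i\xi\cdot(B-y_0)}\phi$ to first order, with remainder at most $\frac12\|(\xi\cdot(B-y_0))^2\phi\|$, we obtain
\begin{equation}\label{taylor}
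\Op(f)\phi=f(y_0)\phi+\sqrt\epsilon\;df(\hat z)\,\phi+o(\sqrt\epsilon)\,.
\end{equation}
The differentials are taken at $y_0$, and $[df(\hat z),dg(\hat z)]=i\{f,g\}(y_0)$.

Set $\hat Y_I=dx_I(\hat z)$ and $\hat Y_0=d|F_N|(\hat z)$. Then $[\hat Y_I,\hat Y_J]=i\Theta_{IJ}$. The operator $\hat Y_0$ commutes with every $\hat Y_I$, because $|F_N|$ Poisson commutes with invariant functions. The variations $z$ already preserve the first $N-1$ areas, so $dx(z)\in T$ whenever $d|F_N|(z)=0$. The components of $\hat Y$ orthogonal to $T$ are therefore multiples of $\hat Y_0$, and for some constant $C\geq0$
\begin{equation}
\sum_I\hat Y_I^2=\sum_k\big[(e_k\cdot\hat Y)^2+(e'_k\cdot\hat Y)^2\big]+C\,\hat Y_0^2\,.
\end{equation}
The square brackets are independent oscillators with ground-state energies $1/\mu_k$. The variable $\hat Y_0$ commutes with them and can be squeezed at will. The infimum of this operator is thus $\U$. Finite combinations of levels approximate a Gaussian state together with its second moments. For each integer $p\geq1$ we can therefore choose a unit vector $\phi$ of the above kind with $\sum_I\|\hat Y_I\phi\|^2\leq\U+1/p$.

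Let $f_1,f_2,\dots$ be dense among real invariant test functions in the norm $\int|\tilde f|$, which bounds both $\|\Op(f)\|$ and $|f(y_0)|$. Consider
\begin{align}
H_p={}&\lambda^{-2}\sum_I\big(\hat X_I-\sqrt S\,x_I(y_0)\big)^2\nonumber\\
&+p\sum_{l\leq p}\big(\Op(f_l)-f_l(y_0)\big)^2\,.
\end{align}
By Eq.~\eqref{taylor}, $\langle\phi|H_p|\phi\rangle\leq\U+2/p$ for some sufficiently large $t\geq p$.

The operator $H_p$ is rotation invariant. Decompose $\mathcal K=\bigoplus_s\mathcal M_s\otimes V_s$ by total spin. The lowest eigenvalue of $H_p$ occurs on some multiplicity space $\mathcal M_s\cong{\rm Inv}(\mathcal K\otimes V_s)$. This is the intertwiner space with $j_N=s$, and neither $S$ nor $B$ depends on $j_N$. We obtain a unit intertwiner $\psi_p$ with $\langle\psi_p|H_p|\psi_p\rangle\leq\U+2/p$.

The second line of $H_p$ gives $\|(\Op(f_l)-f_l(y_0))\psi_p\|^2\leq(\U+2)/p$ for $l\leq p$, so the sequence $\psi_p$ is peaked on $P$. The first line gives $V\dx\leq\lambda^2(\U+2/p)$. Together with Eq.~\eqref{opt}, this completes the proof of Result 1.

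\section{Regular prisms}\label{appB}

\noindent Let $\theta=2\pi/m$. The base has circumradius $R$, side $W=2R\sin(\theta/2)$ and inradius $\rho=R\cos(\theta/2)$. We use Cartesian coordinates $(x,y,z)$, with the caps at $z=\pm h$, and write horizontal vectors as complex numbers. The lateral face $a$ has normal $n_a=e^{ia\theta}$. Its horizontal side $iWn_a$ runs from the vertex $a-\frac12$ to the vertex $a+\frac12$.

The cyclic symmetry splits $T$ into Fourier sectors $\pm k$, which are orthogonal for both the metric and $\omega$. Rigid motions lie in the sectors $0,\pm1$, and the areas of the caps can vary only in the sector $0$. The reflection $z\to-z$ preserves the metric and reverses $\omega$. Even and odd modes are therefore orthogonal, and $\omega$ only pairs an even mode with an odd one.

Take $2\leq k\leq m-2$, and let $\beta_a$ and $\tau_a$ be real sequences in the sector $\pm k$. Put $s_\pm=\sin\frac{(k\pm1)\theta}2$, so that $s_+^2+s_-^2=1-\cos\theta\cos k\theta$.

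An even mode bends the base at fixed side lengths. On both caps it is the horizontal, zero-mean solution of $w_{a+1/2}-w_{a-1/2}=W\beta_an_a$. The right-hand side has frequencies $1\pm k$, which gives
\begin{equation}
|w|^2=\frac{W^2}4\big(s_+^{-2}+s_-^{-2}\big)\sum_a\beta_a^2\,.
\end{equation}
An odd mode tilts the lateral faces, $u_a=\tau_az$, and leaves the planes of the caps fixed. A vertex between the faces $a$ and $a+1$ has squared displacement $h^2(\tau_a^2+\tau_{a+1}^2-2\tau_a\tau_{a+1}\cos\theta)/\sin^2\theta$. Hence
\begin{equation}
|w'|^2=\frac{4h^2(s_+^2+s_-^2)}{\sin^2\theta}\sum_a\tau_a^2\,.
\end{equation}
Both modes preserve all areas, and by Eq.~\eqref{omega}
\begin{equation}\label{pair}
|\omega(w,w')|=2hW\Big|\sum_a\beta_a\tau_a\Big|\,.
\end{equation}
We obtain one pair of modes for each $k$, with
\begin{align}
\frac1{\mu_k}&=\frac{s_+^2+s_-^2}{2s_+s_-\sin\theta}\nonumber\\
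&=\cot\theta+\frac12\Big[\cot\frac{(k-1)\theta}2-\cot\frac{(k+1)\theta}2\Big]\,.
\end{align}
The sum over these $m-3$ values telescopes to $(m-2)\cot\theta+\cot(\theta/2)$.

Two more pairs lie in the sector $\pm1$. The even mode turns the prism into a wedge. It moves the vertices at $z=\pm h$ vertically by $\pm x$, and horizontally by the zero-mean solution of
\begin{equation}
w_{a+1/2}-w_{a-1/2}=-i\frac{W\rho}h\,n_a^2\,.
\end{equation}
The side changes in length by $-(W\rho/h)\cos a\theta$, which compensates the change $2\rho\cos a\theta$ in the mean height of the face. It also turns by $\beta_a=(\rho/h)\sin a\theta$. This mode is orthogonal to rigid motions. Since $W\rho=R^2\sin\theta$, its norm is
\begin{equation}
|w|^2=mR^2\,\frac{2h^2+R^2}{2h^2}\,.
\end{equation}
Its odd partner is the shear $w'=(0,z,0)$, for which $\tau_a=\sin a\theta$. Removing its projection on the rotation $(0,z,-y)$ leaves $\omega$ unchanged and gives
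\begin{equation}
|w'|^2=\frac{2mh^2R^2}{2h^2+R^2}\,.
\end{equation}
The shear does not tilt the caps, so Eq.~\eqref{pair} applies and gives $|\omega|=mR^2\sin\theta$. Thus $1/\mu=1/\sin\theta$. The same value occurs once more, with the two horizontal axes exchanged.

We have found $m-1=N-3$ pairs, which exhaust $T$. Their sum is
\begin{equation}
\U=(m-2)\cot\theta+\cot\frac\theta2+\frac2{\sin\theta}\,,
\end{equation}
which is Eq.~\eqref{prism}. Finally, for $2h=R$ we have $D=R/2+mW/4\leq(1+\pi)R/2$ and $NA_*\geq mWR\geq3\sqrt3R^2$. Hence $\sigma>1$, as stated in the main text.

\end{document}
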